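# Wick products of random variables: an exact descent criterion and a sharp Gaussian gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi-Fard, Patras, Tapia and Zambotti showed that the Wick map of any family of random variables with all moments is an isomorphism onto a deformed Hopf algebra of formal polynomials. We determine exactly when this theorem holds for the random variables themselves, working with an arbitrary Hopf algebra. For polynomials, the condition is that all relations are generated by affine ones. We then ask when the resulting grading extends to a chaos expansion of $L^2$. Under Carleman's condition, the chaos projections of every non-Gaussian family satisfy $\limsup\|P_n\|^{1/n}/\log n\ge 2/\pi$. The constant is optimal, and Carleman's condition cannot be dropped.

## 1. Introduction

Let $H$ be a Hopf algebra over a field $k$, with antipode $S$, convolution $\star$ and Sweedler notation $\Delta f=f_1\otimes f_2$. Let $\mu\in H^*$ be convolution invertible, with $\mu(1)=1$. Put
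$$T=\mu\star\mathrm{id},\qquad W=T^{-1}=\mu^{-1}\star\mathrm{id},\qquad f\diamond g=W(Tf\cdot Tg).$$
Transporting all the structure maps along $W$ gives a Hopf algebra $H_\mu$ with product $\diamond$.

In the *classical setting*, $X=(X_a)$ is a family of real random variables with all moments, $H=\mathbb R[x_a]$ has primitive generators, and $\mu(f)=\mathbb Ef(X)$. The main theorem of [1] (Theorems 5.1 and 5.3) identifies the Hopf isomorphism $W:H\to H_\mu$ with the map sending monomials to Wick polynomials.

This concerns formal polynomials. For a Gaussian family more is true: $\diamond$ is a product of random variables, and the grading of $H_\mu$ extends to the Wiener chaos decomposition of $L^2$ [7]. We determine how far each of these two facts extends.

### Previous results

*Passing to random variables.* In [1, §8], a product of functions is obtained when evaluation is injective. The noncommutative extension [2] defines its products on tensor algebras. Bellingeri and Ferrucci [3, §1] observe that $\diamond$ is well defined on random variables if $X$ satisfies no polynomial relation. They point to relations as the obstruction and give an example, with a quadratic relation, in which $\diamond$ is not well defined.

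*Passing to $L^2$.* Wick chaoses of different degrees are orthogonal only in the Gaussian case (see [3, §1]). This does not exclude a convergent non-orthogonal expansion. Expansions are known in spaces of test functions and distributions [4], and for entire functions of small exponential type [3]. Sarkar [5, Theorem 4.18] gives a class of one-dimensional Lévy–Ornstein–Uhlenbeck semigroups whose expansion in Wick (Appell) polynomials fails, because of superexponential growth of norms.

I know of no earlier necessary and sufficient criterion for the first problem, and no universal or sharp bound for the second.

### New results

Let $f\mapsto\bar f$ be a surjective algebra map $H\to B$ with kernel $I$. Suppose $\mu(f)=E(\bar f)$ for a linear form $E$ on $B$. We regard $B$ as the algebra of random variables and assume:

* $E$ is *nondegenerate*: if $E(bb')=0$ for all $b'$, then $b=0$.
* $B$ is *stably finite*: every surjective endomorphism of a module $B^m$ is injective.

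Commutative algebras and Noetherian algebras are stably finite. Both assumptions therefore hold in the classical setting, where $\bar f=f(X)$ modulo almost sure equality.

**Theorem 1.** *The following are equivalent.*

(a) $I\diamond H\subset I$.

(b) *$I$ is a Hopf ideal of $H_\mu$, so the whole deformed Hopf structure descends to $B$.*

(c) $\overline{f_1}\otimes\overline{Sf_2}\otimes\overline{f_3}=0$ *for every $f\in I$.*

*When they hold, $J=\{h:\overline{Sh_1}\otimes\overline{h_2}=0\}$ is a Hopf ideal of $H$, and $W$ induces a Hopf algebra isomorphism $H/J\to(B,\diamond)$.*

The formal theorem corresponds to $I=0$. Neither commutativity nor cocommutativity is assumed. Condition (c) and the ideal $J$ depend only on the relations, and not otherwise on $\mu$. Condition (c) says that $B$ inherits the quantum torsor structure of $H$, in the sense of [8, 9].

**Corollary 2.** *In the classical setting, the Wick product is well defined on random variables if and only if the ideal $\{f:f(X)=0\text{ a.s.}\}$ is generated by polynomials of degree one.*

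*For a random element of a real affine algebraic group, with finite moments and invertible moment functional, it is well defined if and only if the Zariski closure of the support is a coset of a subgroup.*

Now stay in the classical setting. The projection of $H_\mu$ onto its $n$th graded piece, the $n$th Wick chaos, is $P_n=W\circ\mathrm{pr}_n\circ T$, where $\mathrm{pr}_n$ takes the homogeneous part of degree $n$. Since $Tf(x)=\mathbb Ef(X+x)$,
$$P_nf=\sum_{|\alpha|=n}\frac{\mathbb E\,\partial^\alpha f(X)}{\alpha!}\,W(x^\alpha).\tag{1}$$
Let $\|P_n\|\in[0,\infty]$ be the best constant in $\|(P_nf)(X)\|_2\le C\|f(X)\|_2$ for polynomials $f$. Let $\|P_n\|_*\ge\|P_n\|$ be the best constant when $f$ ranges over smooth functions of finitely many variables whose derivatives all have polynomial growth. For jointly Gaussian families, degenerate ones included, both are at most $1$.

*Carleman's condition* means that $\sum_m\|X_a\|_{2m}^{-1}=\infty$ for each $a$. It holds, for example, if each $|X_a|$ has an exponential moment.

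**Theorem 3.**

(a) *For every non-Gaussian family with all moments,*
$$\limsup_{n\to\infty}\frac{\|P_n\|_*^{1/n}}{\log n}\ge\frac2\pi .$$
*Under Carleman's condition the same holds for $\|P_n\|$.*

(b) *For every $\varepsilon>0$ there is a non-Gaussian random variable with all exponential moments such that $\|P_n\|_*\le((2/\pi+\varepsilon)\log n)^n$ for all large $n$.*

(c) *There is a lognormal random variable with $\sup_n\|P_n\|<\infty$. Thus Carleman's condition cannot be removed from the last assertion of (a).*

**Corollary 4.** *Under Carleman's condition the following are equivalent.*

1. *$X$ is Gaussian.*
2. *Every $F\in L^2(\sigma(X))$ is uniquely a convergent sum $\sum F_n$, with $F_n$ in the closure of the $n$th Wick chaos.*
3. *The $P_n$ extend boundedly to the $L^2$-closure of the polynomials in $X$, and for some $t\ge0$ the series $\sum e^{-nt}P_nF$ converges weakly for every $F$ in that closure.*

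*Proof.* The implication 1⇒2 is Wiener's decomposition. For 2⇒3, take $t=0$ and recall that a Schauder decomposition into closed subspaces has bounded projections. Finally, 3 gives $\|P_n\|\le Ce^{nt}$ by uniform boundedness, so Theorem 3(a) gives 1. ∎

Besides textbook analysis, we use one external result.

**Ostrovskii's theorem** (see [6] for the statement and a proof). *If a characteristic function $\varphi$ is entire and zero-free, and $\log^+\log^+|\varphi(z)|=o(|z|)$ as $z\to\infty$, then the law is Gaussian.*

## 2. Proof of Theorem 1 and Corollary 2

Recall that every finite subset of $H$ lies in a finite-dimensional subcoalgebra. We use the auxiliary condition

(d) $\overline{f_1}\otimes\mu^{-1}(f_2)\overline{f_3}=0$ for every $f\in I$.

**(a)⇒(d).** The bilinear forms
$$F(f,g)=\mu(f_1)\mu(g_1)\mu^{-1}(f_2g_2),\qquad G(f,g)=\mu(f_1g_1)\mu^{-1}(f_2)\mu^{-1}(g_2)$$
are convolution inverses on $H\otimes H$, and $f\diamond g=F(f_1,g_1)f_2g_2$. Define
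$$U(f\otimes g)=F(f_1,g_1)\,f_2\otimes g_2=(f\diamond g_1)S(g_2)\otimes g_3 .$$
By (a), $U$ preserves $I\otimes H$. It is invertible, and its inverse is obtained by replacing $F$ with $G$. It also preserves $D\otimes D$ for every finite-dimensional subcoalgebra $D$.

Hence $U$ is bijective on each finite-dimensional space $(I\otimes H)\cap(D\otimes D)$, and so $U^{-1}$ preserves $I\otimes H$. For $f\in I$, apply the quotient map to the first factor of $U^{-1}(f\otimes g)$ and $\mu$ to the second. This gives
$$\mu(f_1g)\,\mu^{-1}(f_2)\,\overline{f_3}=0\qquad\text{for all }g\in H.$$
Nondegeneracy gives (d).

**(c)⇔(d).** Fix a finite-dimensional subcoalgebra $D\neq0$. In the algebra $D^*$ set
$$\mathcal C=(I\cap D)^\perp,\qquad \mathcal A=\{a:\mathcal Ca\subset\mathcal C\}.$$
Then $\mathcal A$ is a unital subalgebra. Let $R\neq0$ be a stably finite $k$-algebra, and let $u\in\mathcal C\otimes R$ be invertible in $D^*\otimes R=\mathrm{Hom}(D,R)$. We claim that
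$$\mathcal Cu^{-1}\mathcal C\subset\mathcal C\otimes R
\iff u^{-1}(\mathcal C\otimes R)=\mathcal A\otimes R
\iff\dim\mathcal A=\dim\mathcal C.\tag{2}$$

We always have $u(\mathcal A\otimes R)\subset\mathcal C\otimes R$. Expanding in a basis of $R$ shows that the first condition means $u^{-1}\mathcal C\subset\mathcal A\otimes R$. This proves the first equivalence.

Left multiplication by $u$ induces a surjection of free right $R$-modules
$$(D^*/\mathcal A)\otimes R\to(D^*/\mathcal C)\otimes R .$$
The middle condition says that this map is injective. By stable finiteness, that happens exactly when the ranks are equal. This proves (2).

The space $\mathcal C$ consists of the forms $f\mapsto\ell(\bar f)$ with $\ell\in B^*$. We apply (2) twice.

* For $R=k$ and $u=\mu|_D$, its first condition is (d) on $I\cap D$.
* For $R=B$ and $u(f)=\bar f$, we have $u^{-1}(f)=\overline{Sf}$, and its first condition is (c) on $I\cap D$.

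The last condition in (2) does not involve $R$ or $u$. So (c) and (d) are equivalent.

**(c) and (d) imply (b).** By the middle condition of (2), $\mathcal A$ equals $\mu^{-1}\mathcal C$, and it is also spanned by the forms $h\mapsto\ell(\overline{Sh_1})\ell'(\overline{h_2})$ with $\ell,\ell'\in B^*$. Taking annihilators gives
$$\{h\in D:Wh\in I\}=\mathcal A^\perp=J\cap D.$$
Thus $W(J)=I$. Since each $\mathcal A$ is a unital subalgebra, $J$ is a coideal. It is an ideal because it is the kernel of an algebra map $H\to B^{\mathrm{op}}\otimes B$.

For the antipode we use the formula for the Grunspan map [8, 9]. By (c), the map $\bar f\mapsto\overline{f_1}\otimes\overline{Sf_2}\otimes\overline{f_3}$ is well defined on $B$. Applying it to the middle factor in (c) gives, for $f\in I$,
$$\overline{f_1}\otimes\overline{Sf_4}\otimes\overline{S^2f_3}\otimes\overline{Sf_2}\otimes\overline{f_5}=0 .$$
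Multiplying the factors in the order $1,4,3,2,5$ yields $\overline{S^2f}=0$. So $S^2$ descends to $B$. For $h\in J$ it follows that $\overline{S^2h_2}\otimes\overline{Sh_1}=0$, which says $Sh\in J$.

Hence $J$ is a Hopf ideal of $H$, and $I=W(J)$ is a Hopf ideal of $H_\mu$. The map $W$ induces the stated isomorphism. The implication (b)⇒(a) is immediate. ∎

*Proof of Corollary 2.* In the group case, let $V$ be the Zariski closure of the support. Then $B$ is the algebra of polynomial functions on $V$. So (c) reads $VV^{-1}V\subset V$, which characterizes cosets.

A Zariski closed subgroup of $\mathbb R^d$ that contains $\mathbb Zv$ contains $\mathbb Rv$. The closed cosets in $\mathbb R^d$ are therefore the affine subspaces, which settles finite families. Infinite families follow, because each polynomial involves only finitely many variables. ∎

## 3. Proof of Theorem 3(a)

For a real random variable $Y$ with all moments, let $\varphi$ be its characteristic function and $K(t)=\sum\kappa_nt^n/n!$ its formal cumulant series. Its Wick polynomials $A_n$ are given by $e^{ty-K(t)}=\sum A_n(y)t^n/n!$. Set
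$$a_n=\frac{\|A_n(Y)\|_2}{n!},\qquad b_n=\sup_{\xi\in\mathbb R}|\xi|^n|\varphi(\xi)|,$$
with the convention $0\cdot\infty=0$.

**Proposition 5.** *If $Y$ is not Gaussian, then $\limsup (a_nb_n)^{1/n}/\log n\ge2/\pi$.*

### Reduction to Proposition 5

Choose a non-Gaussian finite linear combination $Y=\ell\cdot X$, and keep only the $d$ variables that occur in it. Both norm inequalities extend to complex $f$ by taking real and imaginary parts. For $f=e^{i\xi\ell\cdot x}$, formula (1) gives
$$(P_nf)(X)=(i\xi)^n\varphi(\xi)A_n(Y)/n!.$$
Hence $a_nb_n\le\|P_n\|_*$.

Under Carleman's condition we show that $a_nb_n\le\|P_n\|$. We may assume $a_n>0$ and $\|P_n\|<\infty$. Let $Z=A_n(Y)/\|A_n(Y)\|_2$. By the Riesz representation theorem, there is $Z'$ with $\|Z'\|_2\le\|P_n\|$ and $\mathbb E[Z\,(P_nf)(X)]=\mathbb E[Z'f(X)]$ for all polynomials $f$. For $\eta\in\mathbb R^d$ put
$$h(\eta)=\mathbb E[Z'e^{i\eta\cdot X}]-\mathbb E[e^{i\eta\cdot X}]\sum_{|\alpha|=n}\frac{(i\eta)^\alpha}{\alpha!}\,\mathbb E[Z\,W(x^\alpha)(X)].$$
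All derivatives of $h$ vanish at $0$. For fixed $\beta$, Hölder's inequality and Leibniz's rule give, on each compact set,
$$|\partial_j^m\partial^\beta h|\le C^{m+1}(1+\|X_j\|_{4m})^m .$$
The numbers $1+\|X_j\|_{4m}$ are nondecreasing in $m$, and their reciprocals have divergent sum by Carleman's condition. The Denjoy–Carleman theorem, applied one variable at a time, gives $h\equiv0$. At $\eta=\xi\ell$ this yields $a_n|\xi|^n|\varphi(\xi)|\le\|Z'\|_2$, as required.

### Proof of Proposition 5

The product $a_nb_n$ is invariant under affine changes of $Y$, so assume $\mathbb EY=0$ and $\mathbb EY^2=1$. The formal identity $\mathbb E[Ye^{tY-K(t)}]=K'(t)$ gives $\kappa_{n+1}=\mathbb E[YA_n(Y)]$. Therefore
$$|\kappa_{n+1}|/(n+1)!\le a_n.\tag{3}$$
Fix $\theta\in(0,1)$. Constants $C$ may depend on $Y$ and $\theta$, but not on the index $N$ below.

**Case 1: $\alpha:=\limsup a_n^{1/n}>0$.**

If $\alpha<\infty$, let $N\to\infty$ along indices with $a_N^{1/N}\to\alpha$. If $\alpha=\infty$, use indices with $a_N^{1/N}=\max_{1\le m\le N}a_m^{1/m}$. Put $r=\theta a_N^{-1/N}$. In both cases $r$ and $\sum_{m\le N}a_mr^m$ stay bounded.

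By (3), $\sum_{m\le N}|\kappa_m|r^m/m!\le C$. Exponentiating this truncated series and comparing coefficients gives
$$\sum_{2m\le N}\frac{\mathbb E(rY)^{2m}}{(2m)!}\le C .$$
Let $s=N/\log N$. For large $N$ we have $\sum_{m>N}s^m/m!\le1$. Hence, for all real $x$,
$$e^{\min(|x|,s)}\le2+2\sum_{2m\le N}\frac{x^{2m}}{(2m)!}.$$
Thus $\mathbb Ee^{\min(r|Y|,s)}\le C$, and in particular $\mathbb P(r|Y|>s)\le Ce^{-s}$.

We may assume $b_N<\infty$. Put $\xi_0=e^{s/N}b_N^{1/N}$, so that $|\varphi|\le e^{-s}$ on $[\xi_0,\infty)$. For large $N$, the entire function $\psi(z)=\mathbb E[e^{izY}\mathbf 1_{r|Y|\le s}]$ satisfies
$$|\psi|\le C\ \text{ on }|\mathrm{Im}\,z|\le r,\qquad|\psi|\le Ce^{-s}\ \text{ on }[\xi_0,\infty),\qquad\psi(0)\ge\tfrac12 .$$

In the strip $|\mathrm{Im}\,z|<r$ slit along $[\xi_0,\infty)$, the harmonic measure of the slit is
$$\omega(z)=\frac2\pi\,\mathrm{Re}\arcsin e^{\pi(z-\xi_0)/(2r)}.$$
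The two-constants theorem gives $\frac12\le Ce^{-s\omega(0)}$. Hence $\frac2\pi e^{-\pi\xi_0/(2r)}\le\omega(0)\le C/s$, and so $\xi_0\ge\frac{2r}\pi(\log s-C)$. Since $s/N\to0$ and $\log s\sim\log N$,
$$(a_Nb_N)^{1/N}\ge\Big(\frac{2\theta}\pi-o(1)\Big)\log N .$$

**Case 2: $a_n^{1/n}\to0$.**

By (3), $K$ is entire, so $\mathbb Ee^{tY}=e^{K(t)}$ on $\mathbb C$. Note that $K\ge0$ on $\mathbb R$ and $\mathrm{Re}\,K(t)\le K(\mathrm{Re}\,t)$.

*Step 1: growth of $K$.* Put $\Phi(r)=\log\sum a_nr^n$. Taking $L^2$ norms in the generating series gives
$$\tfrac12K(2\,\mathrm{Re}\,t)-\mathrm{Re}\,K(t)=\log\|e^{tY-K(t)}\|_2\le\Phi(|t|).\tag{4}$$
In particular $-\mathrm{Re}\,K(t)\le\Phi(|t|)$. The Borel–Carathéodory inequality then gives $|K(t)|\le C\Phi(|t|/\theta)$. Substituting this into (4), we get $K(y)\le C\Phi(|y|/(2\theta))$ for real $y$.

Let $\nu(\rho)$ be the largest index maximizing $a_n\rho^n$. It is nondecreasing and right-continuous. Summing a geometric series gives $\Phi(\theta\rho)\le C+\nu(\rho)\log^+\rho$. Therefore
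$$K(y)\le C\big(1+\nu(\rho)\log^+\rho\big),\qquad\rho=|y|/(2\theta^2).\tag{5}$$
As $Y$ is not Gaussian, (5) and Ostrovskii's theorem imply
$$\tau:=\limsup_{\rho\to\infty}\rho^{-1}\log^+\nu(\rho)>0 .$$

*Step 2: choice of scale.* There is a sequence $r\to\infty$ with the following properties, where $N=\nu(r)$ and $\lambda=(\log N)/r$. The numbers $\lambda$ are bounded away from $0$, and
$$\nu(\rho)\le Ce^{\lambda\rho/\theta}\qquad(0\le\rho\le r).$$
Indeed, if $\tau<\infty$, choose $r$ so that $\lambda\to\tau$. If $\tau=\infty$, let $r$ maximize $\rho^{-1}\log^+\nu(\rho)$ on $[1,m]$, and let $m\to\infty$.

The logarithm in (5) is absorbed by replacing $\lambda/\theta$ with $\lambda/\theta^2$. With $\sigma=\lambda/(2\theta^4)$ we obtain
$$K(y)\le Ce^{\sigma|y|}\quad\text{whenever }\sigma|y|\le\log N.\tag{6}$$
By the definition of $N$, we also have $a_Nr^N\ge a_0=1$.

*Step 3: a lower bound for $|\varphi|$.* Consider the rectangle of points $w=x+iy$ with $|x|<\log N$ and $|y|<\theta\pi/2$. On it define the harmonic function
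$$u(w)=C_1\,\mathrm{Re}\cosh w-\mathrm{Re}\,K\Big(\frac{iw^2}{\theta\pi\sigma}\Big).$$
The argument of $K$ has real part of modulus at most $|x|/\sigma$, so $\mathrm{Re}\,K\le Ce^{|x|}$ there by (6). Also $\mathrm{Re}\cosh w\ge\frac12e^{|x|}\cos(\theta\pi/2)$. Hence $u>0$ for a suitable $C_1$ independent of $N$. Moreover $u(0)=C_1$.

For $0\le x\le\theta^3\log N$ and large $N$, the map $\zeta\mapsto x+2\theta\,\mathrm{artanh}(\theta\zeta)$ sends the unit disc into the rectangle. Its derivative at $0$ is $2\theta^2$. A positive harmonic function $v$ on the disc satisfies $|\nabla v(0)|\le2v(0)$. It follows that $|\partial_xu(x)|\le\theta^{-2}u(x)$.

Integrating gives $u(\theta^3\log N)\le C_1N^\theta$. Since $\mathrm{Re}\,K(i\xi)=\log|\varphi(\xi)|$, we conclude that
$$|\varphi(\xi)|\ge e^{-C_1N^\theta}\qquad\text{at}\qquad\xi=\frac{\theta^6\log^2N}{\theta\pi\sigma}=\frac2\pi\,\theta^9\,r\log N .$$
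Together with $a_N\ge r^{-N}$, this gives
$$(a_Nb_N)^{1/N}\ge\Big(\frac{2\theta^9}\pi-o(1)\Big)\log N.$$

Letting $\theta\to1$ in both cases proves Proposition 5 and Theorem 3(a). ∎

**Remark.** Let $Y$ be non-Gaussian with all moments and a smooth positive density $p$. Suppose that $Q_n=(-1)^np^{(n)}/p\in L^2(p\,dx)$ for all $n$. Then $b_n\le\int|p^{(n)}|\le\|Q_n\|_{L^2(p\,dx)}$. By Proposition 5 and uniform boundedness, for every $t$ the series $\sum e^{-nt}\langle F,Q_n\rangle A_n/n!$ diverges for some $F\in L^2(p\,dx)$. So the failure found in [5] for a class of invariant laws occurs for every such law.

## 4. Proof of Theorem 3(b)

Fix $\theta\in(0,1)$ and put $\gamma=\pi\theta^2$. We construct a law for which $\limsup\|P_n\|_*^{1/n}/\log n\le2/\gamma$. Positive constants $c,C$ may depend on $\theta$. Write $t=a+ib$.

### The cumulant function

Define
$$L(t)=\int_0^1(\cosh tu-1)\,du,\qquad g(t)=\cosh\sqrt{-i\gamma t}+\cos\sqrt{-i\gamma t}-2 .$$
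Both functions are entire, even, real on $\mathbb R$ and zero at $0$. Also $|g(t)|\le2e^{\sqrt{\gamma|t|}}$.

If $|b|\le a^2/\pi+2$, then $\sqrt{\gamma|t|}\le\theta(|a|+3)$. In this region $|g(t)|$ and $e^{\sqrt{\gamma|b|}}$ are therefore at most $Ce^{\theta|a|}$. Cauchy's estimates give
$$|g''(t)|+|g'''(t)|\le Ce^{\theta|a|}\qquad(|b|\le1).\tag{7}$$

If $b>a^2/\pi$, write $\sqrt{-i\gamma t}=x+iy$ with $x>0$. Then $x\ge\sqrt{\gamma b}$ and $|y|=\gamma|a|/(2x)\le\theta\pi/2$. So $\mathrm{Re}\cosh(x+iy)\ge ce^{\sqrt{\gamma b}}$, while $\cos(x+iy)$ is bounded. Negative $b$ is handled by conjugation. Combining the regions, for all $a,b$,
$$\mathrm{Re}\,g(a+ib)-g(a)\ge ce^{\sqrt{\gamma|b|}}-Ce^{\theta|a|}.\tag{8}$$

For $L$ we have $ce^{\theta|a|}\le L''(a)\le e^{|a|}$ and $|L'''(a+ib)|\le L''(a)$. Furthermore
$$L(a)-\mathrm{Re}\,L(a+ib)=\int_0^1\cosh(au)(1-\cos bu)\,du .$$
This is at least $b^2L''(a)/3$ for $|b|\le1$. For $|b|\ge1$ it is at least $ce^{\theta|a|}$, as one sees by integrating over $[\theta,1]$ only.

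Let $K_0=L-\delta g$, and put $v(a)=K_0''(a)$ and $D(a,b)=K_0(a)-\mathrm{Re}\,K_0(a+ib)$. For a small fixed $\delta>0$, the estimates for $L$ together with (7) and (8) give
$$\begin{aligned}
&ce^{\theta|a|}\le v(a)\le Ce^{|a|},\\
&D(a,b)\ge c\,v(a)b^2,\quad|K_0'''(a+ib)|\le Cv(a)&&(|b|\le1),\\
&D(a,b)\ge c\big(e^{\theta|a|}+e^{\sqrt{\gamma|b|}}\big)&&(|b|\ge1).
\end{aligned}\tag{9}$$

### It defines a probability law

Let $K=\Lambda K_0$ with $\Lambda\ge1$, and set
$$p(x)=\frac1{2\pi}\int_{\mathbb R}e^{K(a+ib)-(a+ib)x}\,db .\tag{10}$$
By (9) and Cauchy's theorem, this does not depend on $a$. The function $p$ is real and smooth, and it decays faster than any exponential, as do its derivatives. Fourier inversion gives $\int e^{tx}p(x)\,dx=e^{K(t)}$. In particular $\int p=1$.

To prove positivity, note that $K'$ is a bijection of $\mathbb R$. Given $x$, choose $a$ with $K'(a)=x$. Then
$$p(x)=\frac{e^{K(a)-ax}}{2\pi\sqrt{\Lambda v(a)}}\;\mathcal I_\Lambda(a),\qquad
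\mathcal I_\Lambda(a)=\sqrt{\Lambda v(a)}\int e^{K(a+ib)-K(a)-ibK'(a)}\,db .$$
We claim that $\mathcal I_\Lambda(a)\to\sqrt{2\pi}$ as $\Lambda\to\infty$, uniformly in $a$.

On $|b|\le1$, substitute $b=s/\sqrt{\Lambda v(a)}$. By (9), the exponent is $-s^2/2+O(|s|^3/\sqrt\Lambda)$ and has real part at most $-cs^2$. By dominated convergence, this part tends uniformly to $\sqrt{2\pi}$. The part $|b|\ge1$ is at most $C\sqrt\Lambda\,e^{|a|/2}\exp(-c\Lambda e^{\theta|a|})$, which tends uniformly to $0$.

Fix $\Lambda$ so that $\mathcal I_\Lambda\ge1$ everywhere. Then $p$ is the positive density of a random variable $Y$ with all exponential moments. It is not Gaussian, because $K''$ is unbounded.

### The norm estimate

Differentiate (10) in $x$ with $a$ fixed, and then choose $a$ with $K'(a)=x$. Using (9) and $\mathcal I_\Lambda\ge1$,
$$\frac{|p^{(n)}(x)|}{p(x)}\le Ce^{|a|/2}\int(|a|+|b|)^n\exp\big(-ce^{\sqrt{\gamma|b|}}\big)\,db .$$
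Put $\beta=(\log n)^2/\gamma$. Then $(|a|+|b|)^n\le e^{n|a|/\beta}\max(|b|,\beta)^n$. For $|b|>\beta$, write $\sqrt{\gamma|b|}=\log n+z$ with $z>0$. For large $n$,
$$(|b|/\beta)^n\le e^{2nz/\log n}\le\exp\big(\tfrac c2ne^z\big)=\exp\big(\tfrac c2e^{\sqrt{\gamma|b|}}\big).$$
Hence $|p^{(n)}(x)|/p(x)\le C\beta^ne^{(1+n/\beta)|a|}$.

Since $K'(0)=0$, (9) gives $e^{\theta|a|}\le C(1+|x|)$. Put $m=\lceil(1+n/\beta)/\theta\rceil=O(n/\log^2n)$. The exponential moments of $Y$ give $\|1+|Y|\|_{2m}\le Cm$. Therefore
$$\|(p^{(n)}/p)(Y)\|_2\le C\beta^n(Cm)^m=\beta^ne^{o(n)} .$$
Integrating by parts in (1) now yields $\|P_n\|_*\le a_n\beta^ne^{o(n)}$.

Finally, $|K(t)|\le Ce^{|t|}$. Cauchy's formula and the equality in (4) give $a_n\le r^{-n}\exp(Ce^{2r})$ for every $r>0$. Taking $r=\frac12\log(n/\log n)$, we get $a_n^{1/n}\le(2+o(1))/\log n$. Thus
$$\|P_n\|_*^{1/n}\le\Big(\frac2{\pi\theta^2}+o(1)\Big)\log n .$$
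Choosing $\theta$ close to $1$ completes the proof. ∎

## 5. Proof of Theorem 3(c)

Let $\log Y$ be centred Gaussian with variance $2$, so that $\mathbb EY^m=e^{m^2}$. The unit vectors $e^{-2m^2}Y^m$ have Gram matrix $(e^{-(j-m)^2})_{j,m}$, whose off-diagonal row sums are less than $4/5$. So every polynomial $f=\sum c_me^{-2m^2}y^m$ satisfies $\sum c_m^2\le5\|f(Y)\|_2^2$.

Using $\binom{n+j}j\le e^{nj}$, we get
$$\frac{|\mathbb Ef^{(n)}(Y)|}{n!}\le\sum_{j\ge0}|c_{n+j}|\binom{n+j}je^{j^2-2(n+j)^2}\le e^{-2n^2}\sum_{j\ge0}|c_{n+j}|e^{-j^2}\le Ce^{-2n^2}\|f(Y)\|_2 .$$

Put $\alpha_n=e^{-2n^2}\|A_n(Y)\|_2$. The identity $y^n=\sum_j\binom nj\mathbb E[Y^j]A_{n-j}(y)$ gives
$$\alpha_n\le1+\sum_{j=1}^n\binom nje^{3j^2-4nj}\alpha_{n-j}.$$
Since $3j^2-4nj\le-nj$, the coefficients sum to at most $(1+e^{-n})^n-1\le e^{1/e}-1<\frac12$. By induction $\alpha_n\le2$. Formula (1) then gives $\|P_n\|\le2C$ for all $n$. ∎
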